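\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the spectral Erd\H{o}s-S\'os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,k}$ be the $n$-vertex graph whose edges are all the pairs that meet a fixed set of $k$ vertices, and let $S_{n,k}^+$ be this graph with one more edge. Confirming a conjecture of Nikiforov, Cioab\u{a}, Desai and Tait proved that for large $n$ these are the unique graphs of maximum spectral radius among those that miss some tree on $2k+2$ and on $2k+3$ vertices, respectively. We give a short, self-contained proof. The structure of an extremal graph is obtained by summing the eigenvalue equation once over all vertices and applying a union bound. The proof works for trees on $t$ vertices as soon as $n\ge 50t^5$.
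\end{abstract}

\section{Introduction}

Tur\'an problems ask how many edges a graph on $n$ vertices can have if it does not contain a given graph $F$. For trees the answer was predicted by Erd\H{o}s and S\'os (see \cite{Erdos}): average degree greater than $t-2$ should force every tree on $t$ vertices. Their conjecture was proved in 2026 by GPT-6 Astra; see the accounts of Riordan and Scott \cite{RS} and of Wood \cite{Wood}. We will not need that result.

In the spectral version of the problem, the average degree is replaced by the largest eigenvalue $\lambda(G)$ of the adjacency matrix. This favors graphs with a few vertices of very large degree. For $n\ge k+2$, write $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and write $S_{n,k}^+$ for $S_{n,k}$ with an edge added inside the independent set. Nikiforov \cite{Nikiforov} proved that, for large $n$, these graphs maximize $\lambda$ when the path on $2k+2$, respectively $2k+3$, vertices is forbidden. He conjectured that no other tree of the same order allows a larger value. After partial results in \cite{Hou,LBW2,LBW}, Cioab\u{a}, Desai and Tait \cite{CDT} proved the conjecture. Their result is the following theorem, for $k\ge2$ and $n$ sufficiently large in terms of $k$.

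\begin{theorem}\label{main}
Let $k\ge1$ and let $G$ be a graph on $n$ vertices.\\
(a) If $n\ge 50(2k+2)^5$ and $\lambda(G)\ge\lambda(S_{n,k})$, then either $G\cong S_{n,k}$ or $G$ contains every tree on $2k+2$ vertices.\\
(b) If $n\ge 50(2k+3)^5$ and $\lambda(G)\ge\lambda(S_{n,k}^+)$, then either $G\cong S_{n,k}^+$ or $G$ contains every tree on $2k+3$ vertices.
\end{theorem}

The result of \cite{CDT} has been obtained again in more general settings. Fang, Lin, Shu and Zhang \cite{FLSZ} described the extremal graphs for an individual forbidden tree, and Byrne, Desai and Tait \cite{BDT} treated forbidden families with linear Tur\'an number. Chen, Li, Li, Yu and Zhang \cite{CLLYZ} proved an analogue for the matrices $A_\alpha$ with $0<\alpha<1$, a range that excludes the adjacency matrix.

The main difficulty is to find $k$ vertices that dominate almost all of the graph. In \cite{CDT} and \cite{FLSZ} the vertices are classified by several thresholds on their eigenvector entries. Repeated use of the eigenvalue equation for $A^2$, together with a pigeonhole argument, then shows in stages that the vertices with large entries have linear degree, that their degrees are nearly $n$, and that there are exactly $k$ of them.

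In this paper we replace all of these stages by one computation, Lemma \ref{key}. We take the $k$ vertices with the largest entries, and we estimate the total \emph{weight} of the vertices outside their common neighborhood instead of the number of such vertices. The eigenvalue equation for $A$ gives this estimate directly, with no thresholds or auxiliary small constants. The polynomial bound on $n$ is a by-product; we know of no earlier one.

Several ingredients are borrowed. Lemma \ref{greedy} is a standard consequence of greedy tree embedding (see, for example, \cite[Lemmas 2.13 and 2.14]{KPS}). Lemma \ref{trees} and its proof are those of \cite[Lemma 4.6]{CDT}, included for completeness. The partition of the vertices into three sets and the idea of rewiring the exceptional ones come from \cite{CDT} and, before that, from Tait and Tobin \cite{TT}. Our rewiring step is closest to the one in \cite{FLSZ}, which also uses vertices of small degree in the exceptional set. Finally, unbalanced edge bounds like Lemma \ref{greedy}(b), with paths in place of trees, were applied to even cycles by Nikiforov \cite{Nikiforov}, and were combined with eigenvector weights by Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ}.

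\section{Organization and Notation}\label{notation}

We write $A(H)$ for the adjacency matrix of a graph $H$, and we use two facts from linear algebra. By the Perron-Frobenius theorem, $\lambda(H)$ has a non-negative eigenvector, any such eigenvector is positive if $H$ is connected, and no subgraph of $H$ has larger spectral radius. By the Rayleigh principle, $y^TA(H)y\le\lambda(H)\,y^Ty$ for every real vector $y$, with equality only if $A(H)y=\lambda(H)y$.

Both parts of Theorem \ref{main} are proved at once. Put $(t,S)=(2k+2,S_{n,k})$ in case (a) and $(t,S)=(2k+3,S_{n,k}^+)$ in case (b). Fix a tree $T$ on $t$ vertices, with color classes $P$ and $Q$ labeled so that $|P|\le k+1$. Throughout, $G$ is a $T$-free graph on a set $V$ of $n\ge 50t^5$ vertices with $\lambda:=\lambda(G)\ge\lambda(S)$. We must show that $G\cong S$. Since $S$ contains $K_{k,n-k}$ and $k\ge t/5$,
\begin{equation}\label{lower}
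\lambda\ge\sqrt{k(n-k)}\ge 3t^3 .
\end{equation}

The neighborhood and degree of a vertex $v$ in $G$ are $N(v)$ and $d(v)$. The number of edges of $G$ inside a set $X$ is $e(X)$, and the number between disjoint sets $X$ and $Y$ is $e(X,Y)$. Let $x$ be a non-negative eigenvector of $A(G)$ for $\lambda$. We call $x(X):=\sum_{v\in X}x_v$ the \emph{weight} of $X$, and we scale $x$ so that
\[
x(V)=\lambda .
\]
The eigenvalue equation reads $\lambda x_v=x(N(v))$, so every entry of $x$ is at most $1$. Summing the equation over all vertices gives
\begin{equation}\label{sum}
\sum_{v\in V}d(v)x_v=\lambda^2 .
\end{equation}

Let $L$ be a set of $k$ vertices of largest weight, with ties broken arbitrarily, and let $\theta=\min_{u\in L}x_u$. Define
\[
R=\bigcap_{u\in L}N(u),\qquad E=V\setminus(L\cup R).
\]
The sets $L$, $R$ and $E$ partition $V$.

Section \ref{lemmas} contains two lemmas on embedding trees. In Section \ref{structure} we show that nearly all of the weight lies in $R$, and in Section \ref{mainproof} we deduce Theorem \ref{main}.

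\section{Lemmas from extremal graph theory}\label{lemmas}

\begin{lemma}\label{greedy}
Let $X$ and $Y$ be disjoint subsets of $V$.\\
(a) The set $X$ can be ordered so that each of its vertices has fewer than $t$ later neighbors in $X$. In particular, $e(X)\le t|X|$.\\
(b) We have $e(X,Y)\le t|X|+k|Y|$.
\end{lemma}

\begin{proof}
A graph of minimum degree at least $t$ contains $T$, since we can embed a root anywhere and then send each vertex to an unused neighbor of the image of its parent. So we can empty $X$ by repeatedly removing a vertex with fewer than $t$ remaining neighbors in $X$. This proves (a).

For (b), repeatedly delete a vertex of $X$ with at most $t$ remaining neighbors in $Y$, or a vertex of $Y$ with at most $k$ remaining neighbors in $X$. If every vertex is deleted, the bound follows. Otherwise we are left with non-empty sets $X'$ and $Y'$ such that each vertex of $X'$ has more than $t\ge|Q|$ neighbors in $Y'$, and each vertex of $Y'$ has at least $k+1\ge|P|$ neighbors in $X'$. The same greedy procedure then embeds $T$, with $P$ in $X'$ and $Q$ in $Y'$, a contradiction.
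\end{proof}

\begin{lemma}[\cite{CDT}]\label{trees}
Suppose that $|R|\ge t$. Then $e(R)=0$ if $t=2k+2$, and $e(R)\le1$ if $t=2k+3$.
\end{lemma}

\begin{proof}
If $U$ is an independent set of $T$ with $|U|\le k$, then $G[R]$ does not contain $T-U$, because mapping $U$ into $L$ would complete a copy of $T$. As $|R|\ge t$, the isolated vertices of $T-U$ can be ignored here. Since $T-P$ has no edges, it follows that $|P|=k+1$.

If $P$ contains a leaf $p$, then deleting $U=P\setminus\{p\}$ leaves one edge, so $e(R)=0$. Suppose that $P$ contains no leaf. The degrees in $P$ add up to $t-1\le 2k+2$, so they all equal $2$, and we have $t=2k+3$ and $|Q|=k+2$. Deleting all but one vertex of $P$ leaves two adjacent edges. Deleting all of $Q$ except for two leaves of $T$ also leaves two edges. These are disjoint, since otherwise they would form a component of $T$. Thus $G[R]$ has neither two adjacent edges nor two disjoint edges.
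\end{proof}

\section{Structural results for extremal graphs}\label{structure}

The next lemma is the main step. After $3t$ is subtracted from every degree, what remains adds up to at most $k(n-k)$, and it contributes most to \eqref{sum} when it is concentrated on $L$. This forces the entries of $x$ on $L$ to be close to $1$, which says that each vertex of $L$ is adjacent to nearly all of the weight.

\begin{lemma}\label{key}
$x(V\setminus R)\le 3kt$.
\end{lemma}

\begin{proof}
Put $a_v=d(v)-3t$, so that $a_v\le n-k$, and let $X=L\cup\{v: a_v>0\}$. By Lemma \ref{greedy},
\[
\sum_{v\in X}a_v=2e(X)+e(X,V\setminus X)-3t|X|\le k(n-|X|)\le k(n-k).
\]
We have $a_vx_v\le0$ for $v\notin X$, and $a_vx_v\le a_v\theta$ for $v\in X\setminus L$. Hence, by \eqref{sum},
\begin{align*}
\lambda(\lambda-3t)=\sum_{v\in V}a_vx_v
&\le\theta\sum_{v\in X}a_v+\sum_{u\in L}a_u(x_u-\theta)\\
&\le\theta k(n-k)+(n-k)\bigl(x(L)-k\theta\bigr)=(n-k)\,x(L).
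\end{align*}
Since $n-k\le\lambda^2/k$ by \eqref{lower}, this gives $\lambda x(L)\ge k(\lambda-3t)$. The set $V\setminus R$ is the union of the sets $V\setminus N(u)$ with $u\in L$, and $V\setminus N(u)$ has weight $\lambda-\lambda x_u$. Therefore
\[
x(V\setminus R)\le k\lambda-\lambda x(L)\le 3kt. \qedhere
\]
\end{proof}

It follows that there is a large gap between the weights inside and outside $L$.

\begin{lemma}\label{gap}
We have $|R|\ge t$. Every vertex $v\notin L$ has fewer than $t$ neighbors in $R$ and satisfies $x_v\le\theta/(2t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{key}, \eqref{lower} and $t\ge 2k+2$,
\[
x(R)\ge 3t^3-3kt\ge(6k+6)t^2-3kt\ge 2t(3kt+t).
\]
As all entries of $x$ are at most $1$, we get $|R|\ge x(R)\ge t$. If $v\notin L$ had $t$ neighbors in $R$, then these and $L\cup\{v\}$ would form a $K_{k+1,t}$, which contains $T$. So $v$ has fewer than $t$ neighbors in $R$, and
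\[
\lambda x_v=x(N(v))\le x(V\setminus R)+t\le 3kt+t.
\]
On the other hand, every vertex of $L$ is adjacent to all of $R$, so $\lambda\theta\ge x(R)\ge 2t(3kt+t)\ge 2t\lambda x_v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

By Lemmas \ref{trees} and \ref{gap}, we may place $S$ on the vertex set $V$ so that the vertices of $L$ are adjacent to all others and every edge of $G[R]$ belongs to $S$. We compare the two graphs by giving each pair $vw$ the value $x_vx_w$.

An edge of $G$ that is not in $S$ has one end in $E$ and the other in $E\cup R$. Order $E$ as in Lemma \ref{greedy}(a), and charge each such edge to its end in $E$, choosing the earlier end if both lie in $E$. By Lemma \ref{gap}, a vertex $v\in E$ is charged with at most $2t-2$ edges, each of value at most $\theta x_v/(2t)$. In the other direction, each $v\in E$ is non-adjacent in $G$ to some $u\in L$, and $uv$ is an edge of $S$ of value at least $\theta x_v$. These edges are distinct for distinct $v$. Hence
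\begin{equation}\label{compare}
x^TA(S)x-x^TA(G)x\ge 2\sum_{v\in E}\theta x_v\left(1-\frac{2t-2}{2t}\right)=\frac{2\theta}{t}\,x(E)\ge0 .
\end{equation}
But the Rayleigh principle and our hypothesis give
\[
x^TA(S)x\le\lambda(S)\,x^Tx\le\lambda\,x^Tx=x^TA(G)x,
\]
so equality holds throughout. Thus $x$ is an eigenvector of $A(S)$ for $\lambda(S)$, and it is positive because $S$ is connected. Now \eqref{compare} forces $E=\emptyset$, so $G$ is a subgraph of $S$. Finally, since $x$ is positive and $x^TA(S)x=x^TA(G)x$, no edge of $S$ is missing from $G$. Therefore $G=S$. \qed

\section{Conclusion}

Lemmas \ref{greedy}, \ref{key} and \ref{gap} use only \eqref{lower} and the inequalities $|P|\le k+1$ and $t\ge 2k+2$. For this reason the argument also proves the structure theorem of Fang, Lin, Shu and Zhang \cite[Theorem 1.1]{FLSZ}, with an explicit range. Let $T$ be any tree on $t$ vertices whose smaller color class has $k+1\ge2$ vertices, let $k(n-k)\ge 9t^6$, and let $G$ have maximum spectral radius among the $T$-free graphs on $n$ vertices. Then $G$ contains $K_{k,n-k}$.

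Indeed, \eqref{lower} holds because $K_{k,n-k}$ is $T$-free. Let $H$ be the connected graph obtained from $G$ by making $L$ the neighborhood of every vertex of $E$. Since $|R|\ge t$, the vertices of $E$ in a copy of $T$ in $H$ could be replaced by unused vertices of $R$, giving a copy in $G$. So $H$ is $T$-free and $\lambda(H)\le\lambda$. The comparison in Section \ref{mainproof}, with $H$ in place of $S$, now shows that $G=H$.

We have not tried to optimize the bound $n\ge 50t^5$. When the cycle $C_{2k+2}$ is forbidden and $k$ is large, $S_{n,k}^+$ is already extremal for $n$ linear in $k$ \cite{KLSWZ}. It is natural to ask whether a linear bound also suffices in Theorem \ref{main}.

\end{document}
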